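# Strange Nonchaotic Self-Oscillations with Purely Singular Continuous Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalnine and Kuznetsov found numerically a strange nonchaotic attractor (SNA) in a system of three disks driven by a constant torque. We prove that their equations, with the golden ratio of radii, have such an attractor for a set of parameters of positive measure. It attracts almost every initial state, and its section has dimensions $D_0=2$, $D_1=D_2=1$. We also prove that its spectrum is purely singular continuous. The motion is therefore not isomorphic to that of any quasi-periodically forced system.

---

A self-oscillator draws energy from a steady source and sets its own rhythm [1]. Nothing outside it keeps time, so a delay acquired in one cycle is carried into all later ones. In a forced system, by contrast, the phases of the drive belong to the state, and their frequencies are always eigenvalues of the motion.

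Strange nonchaotic attractors [2,3] are known mainly in forced systems. Their existence has been proved for projective actions of linear cocycles [4–6], pinched maps [7], forced circle maps [8] and forced scalar differential equations [9], and their dimensions have been determined in several such settings [9,10]. The closest rigorous result is that of Jäger [8], who obtained SNAs for positive-measure sets of parameters in open families of circle maps with Diophantine forcing. These attractors are graphs over a rotation, so their spectrum is pure point.

Jalnine and Kuznetsov [11] proposed an autonomous device in which the incommensurability comes from the radii of two disks. Their evidence for an SNA is numerical. They described its spectrum as discrete-continuous in [11] and as singular continuous in [12].

Here we prove that the device has an SNA, and we determine its spectral type. Continuous spectrum has been obtained before from specially constructed time changes over Aubry–Mather sets [13], but we know of no earlier proof for an SNA of a smooth autonomous flow. Our construction of the attractor adapts the multiscale method of [5,6,8], which goes back to [14]. The new steps are the reduction of the mechanical equations and the analysis of the time taken by one revolution.

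The device has three unbalanced disks with angles $\theta,\psi,\varphi$. The first receives the torque $M$, turns the second without slipping, and drags the third by viscous friction. The equations of [11] are

$$
\begin{aligned}
\ddot\theta&=M-\sin\theta-\lambda_2\sin\psi-\beta\dot\theta-\gamma(\dot\theta-\dot\varphi),\qquad \dot\psi=\rho\dot\theta,\\
\mu\ddot\varphi&=-\lambda_3\sin\varphi+\gamma(\dot\theta-\dot\varphi).
\end{aligned}\tag{1}
$$

The model simulated there is the case $\mu=0$.

**Theorem.** *Let $\rho=(1+\sqrt5)/2$, $\mu\ge0$ and $\eta>0$. There are a nonempty open set of positive $(\lambda_2,\lambda_3,\beta,\gamma)$ and an interval of torques such that, at each point of that set, the following holds for all but a fraction $\eta$ of the interval.*

1. *One invariant probability measure $\mathfrak m$ gives the time averages of almost every initial state. For perturbations preserving $\psi-\rho\theta$, one Lyapunov exponent is zero and the others are negative. The topological entropy is zero.*
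2. *In the section $\theta=-\pi/2$, the measure is carried by a measurable graph over $\psi$, and its support is a whole two-torus. The generalized dimensions are $D_0=2$ and $D_q=1$ for all $q\ge1$.*
3. *Every observable in $L^2(\mathfrak m)$ with zero mean has a purely singular continuous power spectrum.*

We deduce this from a statement about the Poincaré map. Put $\alpha=2\pi\rho$ and $\psi_k=\psi+k\alpha$, and write $\|\cdot\|$ for the distance to $2\pi\mathbb Z$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants; thus $\|k\alpha\|\gtrsim1/|k|$. On the circle $\mathbb P=\mathbb R\cup\{\infty\}$, lengths and derivatives refer to a fixed smooth coordinate that equals $y$ for $|y|\le2$.

Consider a $C^2$ family of circle diffeomorphisms $y_{k+1}=f(\psi_k,y_k)$, with parameter $\tau\in[1,\pi-1]$, and a $C^2$ return time $T(\psi,y)>0$. Write $f'=\partial_yf$ and $\nabla=(\partial_\psi,\partial_\tau)$, and set

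$$V=\cos\psi-\cos\tau,\qquad C=\{|y|\ge b\},\qquad E=\{|y|\le\delta/b\}.$$

We use three open conditions.

- **(A1)** Everywhere $\delta^2<f'<\delta^{-2}$ and $|\nabla f|<K_0$. Moreover $f'<\delta^{1/2}$ on $C$ and $f'>\delta^{-1/2}$ on $E$.
- **(A2)** The difference $f(\psi-\alpha,y)-V$ has modulus less than $3b$ for $y\notin E$. Its gradient $\nabla$ has modulus less than $b$ for $y\in C$.
- **(A3)** For some $B>0$, we have $|\partial_yT|<B(1+f')$ on $C\cup E$ and $|\partial_yT|<B\delta^{-2}$ elsewhere. For every $(\psi,\tau)$ there is a point $y_*$ where $|\partial_yT|>10B(1+f')$.

**Proposition.** *Given $\eta$ and $K_0$, there is $b>0$ such that, for small $\delta$, conditions (A1)–(A3) imply the following for $\tau\in[\pi/3,2\pi/3]$ outside a set of measure $O(\eta)$. There are invariant graphs $u,s$ such that, for almost every $\psi$, each $y\ne s(\psi)$ is attracted exponentially to $u$. The graph $u$ has a negative exponent, and its measure has the support and dimensions in part 2. The suspension flow over it with roof $T$ has the spectrum in part 3.*

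We first verify the conditions for (1). Put $\kappa=\gamma/\beta$, $a=\lambda_3/\kappa$ and $v=M-\sin\theta-\lambda_2\sin\psi$. In the time $t/\beta$ the inertial terms carry a factor $\beta^{-2}$, and dropping them gives

$$\dot\theta=v-\kappa a\sin\varphi,\qquad \dot\varphi=\dot\theta-a\sin\varphi.\tag{2}$$

At $\kappa=0$, with $x=\theta-\pi/2\in[-\pi,\pi]$, one revolution is described by

$$\frac{d\varphi}{dx}=1-\frac av\sin\varphi.\tag{3}$$

Let $\varphi^+$ and $\varphi^-$ be the solutions with $\varphi^+(-\pi)=-\pi/2$ and $\varphi^-(\pi)=3\pi/2$. For $M$ just above 1, the first disk almost stops at $x=0$, and the third has time to settle. We tune $a$ so that the next revolution brings the third disk upright.

**Lemma 1.** *Let $v=1+\epsilon-\cos x$. Along a sequence $\epsilon\to0$ there are $a\in(3/5,1)$ such that $\varphi^+(\pi)=\pi/2$, $|\varphi^+|\le\pi/2$ throughout, and $|\varphi^+|\le\pi/3$ on $[-1/4,1/2]$. Define*

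$$W(x)=\frac{a\sin\varphi^+}{v^2}\exp\Big(-\int_x^\pi\frac av\cos\varphi^+\Big),\qquad \hat W(\nu)=\int_{-\pi}^{\pi}W\cos\nu(\pi-x)\,dx .$$

*Then $\hat W(0)$ has a positive limit and $\hat W(\rho)$ has a negative limit.*

*Proof.* Let $3/5\le a\le1$. The solution cannot fall below $-\pi/2$. Its slope is at most 2 for $x\le-\pi/2$, and at most 1 while $0\le\varphi\le\pi$. Hence $\varphi^+\le\pi/2$ up to $x=-\pi/4$. This persists on $|x|\le\pi/4$, where $v<a$. On $|x|\le1/2$ we have $v\le1/8$, so $|\varphi|'<-3$ while $\pi/3\le|\varphi|\le\pi/2$. The bound $\pi/3$ follows.

Any limit $\varphi$ as $\epsilon\to0$ solves (3) on $(0,\pi]$ with $v=1-\cos x$. Sub- and supersolutions vanishing at $0$ bound it, because a violation would grow without bound as $x\downarrow0$. The function $v/(1+a)$ is a subsolution. Using it at $\pi/2$, together with $\int_{\pi/2}^\pi dx/v=1$, gives

$$\varphi(\pi)\ge\pi/2+(1+a)^{-1}-a,$$

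which exceeds $\pi/2$ at $a=3/5$. The function $x/2$ is a strict supersolution where $\sin(x/2)<a$, and a strict subsolution where $\sin(x/2)>a$. In particular $\varphi(\pi)<\pi/2$ at $a=1$.

By continuity the required $a$ exists for small $\epsilon$. This solution cannot reach $\pi/2$ before $x=\pi$: since $v$ increases, it would stay above $\pi/2$ afterwards.

Pass to a convergent subsequence. We have $|W|\le\epsilon^{-2}e^{-c/\sqrt\epsilon}$ for $x\le\sqrt\epsilon$, and $|W|\lesssim x^{-4}e^{-c/x}$ otherwise. So the integrals converge to those of the limit on $(0,\pi]$. Comparison with $v/2$, with $x/2$ (using also $\varphi(\pi)=\pi/2$), and with $\arcsin(v/a)$ gives

$$v/2\le\varphi\le x/2,\qquad h:=(a/v)\sin\varphi\le1 .$$

Thus $\hat W(0)>0$.

Put $s=\pi-x$ and $t=\tan(s/2)$. Then

$$\hat W(\rho)=\int_0^\infty hp\cos\rho s\,dt,\qquad p=\exp\Big(-a\int_0^t\cos\varphi\,dt\Big).$$

We need four bounds.

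- By (3), $hp=(a/v)\exp(-\int_x^\pi\cot\varphi\,dx)\le a/2$.
- Since $a\int_0^\infty\sin\varphi\,dt=\pi/2$ and $\cos\varphi\ge1-\sin\varphi$, we have $p\le e^{\pi/2-at}$.
- For $t\ge3/4$, we have $h\ge(a/v)\sin(v/2)\ge0.93\,a/2$.
- For $t\le1$, inserting $\sin\varphi\ge\cos s$ in (3) gives $\pi/2-\varphi\le(1-a)s+at\le(2-a)t$, so $a\cos\varphi\le t$. Hence $p\ge e^{-1/2}$ for $t\le1$, and $p\ge e^{1/2-t}$ for $t\ge1$.

The factor $\cos\rho s$ is positive only for $s<\pi/(2\rho)$ and $s>3\pi/(2\rho)$. We measure contributions in units of $a/2$. By Chebyshev's integral inequality, the first range gives at most $(2/\pi)\tan(\pi/4\rho)<0.34$. In the second, $t>8.6$ and $\cos\rho s<0.37$, so it gives less than $0.06$.

On the $t$-intervals $[3/4,1]$, $[1,2]$ and $[2,3]$, the cosine is below $-0.48$, $-0.82$ and $-0.62$. Together these give less than

$$-0.93\,(0.48\cdot0.15+0.82\cdot0.38+0.62\cdot0.14)<-0.43 .$$

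The total is negative. ∎

Now take

$$\lambda_2=\epsilon^7,\qquad M=1+\epsilon+\lambda_2\zeta,\qquad \zeta=\hat W(\rho)\cos\tau/\hat W(0).$$

**Lemma 2.** *For fixed $b$ and small $\epsilon$, the return map of (3) satisfies (A1) and (A2) in suitable coordinates. The constant $K_0$ is absolute, and $\delta\to0$ with $\epsilon$.*

*Proof.* In the variable $Y=\tan(\varphi/2-\pi/4)$, equation (3) is a Riccati equation. Its return map is therefore

$$Y\mapsto Y^+-\frac{\Delta}{Y-Y^-},\qquad \Delta=\big(1+(Y^+)^2\big)\exp\Big(-\int_{-\pi}^\pi\frac av\cos\varphi^+\Big),$$

where $Y^\pm$ corresponds to $\varphi^\pm(\pm\pi)$. At $\lambda_2=0$ we have $\varphi^-(x)=\pi-\varphi^+(-x)$, $Y^\pm=0$ and $\Delta=\Delta_0\le e^{-c/\sqrt\epsilon}$.

Allow complex $|\lambda_2|\le\epsilon^4$, $|\zeta|\le2$ and $|\operatorname{Im}\psi|\le1$. The change $z$ in $\varphi^+$ satisfies

$$z'=-(a/v)\cos\varphi^+\,z+O(\epsilon^{-1}|z|^2+\epsilon^2),$$

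where the coefficient is the unperturbed one, so $\cos\varphi^+\ge0$. Hence $z=O(\epsilon^2)$, and $(a/v)\cos\varphi^+$ changes by $O(\epsilon)$. The same holds for $\varphi^-$.

A small change $g(x)$ of $v$ changes $Y^\pm$, to first order, by $\pm\frac12\int W(x)g(\pm x)\,dx$. Label each revolution by its initial phase $\psi$. At $\lambda_2=\epsilon^7$, Cauchy's estimates give

$$Y^+(\psi-\alpha)-Y^-(\psi)=\lambda_2\big[\hat W(0)\zeta-\hat W(\rho)\sin\psi+O(\epsilon)\big],\qquad \Delta=\Delta_0(1+O(\epsilon)),$$

with errors in $C^1(\psi,\tau)$.

Put $L=\lambda_2|\hat W(\rho)|$, $y=(Y-Y^-)/L$ and $\delta=\Delta_0/L^2$, and shift $\psi$ by $\pi/2$. Then

$$f(\psi-\alpha,y)=V+O(\epsilon)-\frac{\delta(1+O(\epsilon))}{y}.$$

On the circle, $f'\asymp\delta(1+y^2)/(y^2+\delta^2)$. Both conditions follow. ∎

The third disk affects the duration of a revolution at first order in $\kappa$. By (2),

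$$\partial_yT=\kappa\,\partial_yT_1+O(\kappa^2),\qquad T_1=\int_{-\pi}^\pi\frac{a\sin\varphi}{v^2}\,dx .$$

**Lemma 3.** *For small $\epsilon$, the function $T_1$ satisfies the inequalities (A3).*

*Proof.* Let $P>0$ solve the variational equation $P'=-(a/v)\cos\varphi\,P$. The corresponding variation of $T_1$ is

$$-\int\frac{P'}{v}\,dx=-\Big[\frac Pv\Big]_{-\pi}^{\pi}-\int\frac{Pv'}{v^2}\,dx.\tag{4}$$

For two solutions of (3), differentiation shows that $P\tilde P/\sin^2\frac12(\varphi-\tilde\varphi)$ is constant. Hence

$$\frac{P(x)}{P(x_0)}\le\frac{\tilde P(x_0)}{\tilde P(x)}\,\sin^{-2}\frac{\varphi(x_0)-\tilde\varphi(x_0)}2.\tag{5}$$

Take $\tilde\varphi=\varphi^-$ for $x\ge x_0$ and $\tilde\varphi=\varphi^+$ for $x\le x_0$. The first factor is then at most 2.

With $x_0=-\pi$, we get $|\partial_yT_1|<B$ on $C$ and $|\partial_yT_1|<B\delta^{-2}$ off $E$, where $B=\epsilon^{-O(1)}$. For $y\in E$, the final value of $Y$ is at distance $\gtrsim bL$ from $Y^+$. So $x_0=\pi$ gives $|\partial_yT_1|<Bf'$ there.

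For $y_*$, take the solution with $\varphi=\pi/2$ and $P=1$ at $x_0=\sqrt\epsilon$. At that point it is at distance at least $\pi/7$ from $\varphi^\pm$. By (5), $P\lesssim e^{-c/\sqrt\epsilon}$ outside $[x_0/2,2x_0]$. Inside this interval, $v\asymp\epsilon$ and $v'\gtrsim\sqrt\epsilon$, and $P\gtrsim1$ when $|x-x_0|\le\epsilon$. Thus (4) has modulus at least 1, while $P(\pm\pi)$ are exponentially small. Consequently

$$|\partial_yT_1|/(1+f')\ge\epsilon^{O(1)}e^{c/\sqrt\epsilon}>10B.\qquad ∎$$

Fix $\epsilon$, then a small $\kappa>0$, so that (2) satisfies (A1)–(A3). Finally take $\beta$ large. The velocities in (1) obey linear equations with positive damping and bounded forcing, so every orbit enters a small neighbourhood of the three-torus defined by (2).

By Fenichel's theorem [15], this compact, normally attracting slow manifold persists as a $C^3$ invariant torus. The vector field on it tends to (2) in $C^2$, jointly with the parameters. A neighbourhood of it is smoothly fibred by exponentially contracted leaves.

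Hence (A1)–(A3) hold for (1) on an open set of constants. The transverse exponents are negative, and almost every orbit is asymptotic to a typical orbit on the torus. By the Proposition, the only ergodic measures of the return map lie on $u$ and $s$. Each is isomorphic to a rotation, so the entropy is zero. The Theorem therefore follows from the Proposition, after decreasing $\eta$.

We turn to the proof of the Proposition. Choose, in this order, small numbers $\eta$, $r$, $b\le\eta r$ and $\delta$. Write $D_i^k=\prod_{i\le j<k}f'(\psi_j,y_j)$. By (A1):

> **(D)** If $y_j\in C$ for all but a fraction $1/15$ of the steps $i\le j<k$, then $D_i^k\le\delta^{(k-i)/3}$. With $E$ in place of $C$, we have $D_i^k\ge\delta^{-(k-i)/3}$.

An orbit can pass from $C$ to $E$ only near the two zeros of $V$. We prescribe the distance between two critical phases $c^\pm=c\pm\vartheta$, and then solve for $c$ and $\tau$. Let $d(\psi)$ be the distance to $\{c^+,c^-\}$. For $\vartheta\in[\pi/3,2\pi/3]$ outside a set of measure $O(\eta)$,

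$$d(c^\sigma+j\alpha)\ge\eta j^{-2}\qquad(j\ne0,\ \sigma=\pm).\tag{6}$$

Let $m(z)=\log(1/z)$ for $z<r$, and $m(z)=0$ otherwise. Along an orbit put $m_j=m(d(\psi_j))$ and $\bar m_j=m(d(\psi_j)/2)$. The *window* of $j$ is $\{k:|k-j|<\bar m_j\}$. A time is *free* if it lies in no window. It is *$\sigma$-free* if, for $\psi=c^\sigma$, it lies in no window with $j\ne0$. This depends only on $\vartheta$.

By (6), times with $\bar m_j>p$ are at least $\max(e^p,1/r)^{1/3}$ apart. Integrating over $p$, the sum of those $\bar m_j\le m$ in an interval $I$ is at most $m+\eta|I|/10$. For $\psi=c^\sigma$ and $I=\pm[1,n]$ the term $m$ is absent, because time 0 is itself a close visit. Therefore:

> **(W)** Windows of half-length at most $m$ cover at most $\eta|I|+5m$ points of $I$. On the orbit of $c^\sigma$, we have $\bar m_j\le\eta|j|/10$ for $j\ne0$, and at most $\eta n$ times in $\pm[0,n]$ are not $\sigma$-free.

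A block of times $[k,l]$ is *admissible* if $[j-m_j,j+m_j]\subset[k,l]$ for all $k<j\le l$. It is *regular* if $y_k\notin E$ implies $y_l\in C$. Concatenations of regular blocks are regular.

Put $\varrho_n=\min(r,\eta n^{-2}/2)$. Let $Q_n^\sigma$ be the box $|\psi-c^\sigma|\le\varrho_n$, $|\tau'-\tau|\le\varrho_n/10$. A *side block* lies in $[-n,-1]$ or in $[0,n]$ and has $\sigma$-free ends. Side blocks are admissible throughout the box, since there $d(\psi_j)\ge d(c^\sigma+j\alpha)/2$ for $0<|j|\le n$.

Suppose they are also regular throughout the box. Take $\sigma$-free $k,l$ with $100\le-k,l\le n$. An orbit with $y_k\notin E$ lies in $C$ at the later negative $\sigma$-free times. An orbit with $y_l\notin C$ lies in $E$ at the earlier nonnegative ones. By (D) and (W), these orbits satisfy respectively

$$D_i^0\le\delta^{|i|/3}\quad(k\le i\le0),\qquad D_0^i\ge\delta^{-i/3}\quad(0\le i\le l).\tag{7}$$

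Let $\Phi^\sigma$ be the value of $y_0$ for $y_k=\infty$, minus its value for $y_l=0$. The chain rule, (7) and (A2) give

$$|\Phi^\sigma-V|\le4b,\qquad \nabla\Phi^\sigma=\nabla V+O(b).\tag{8}$$

If $[k,l]$ is not regular, the image of $\mathbb P\setminus E$ meets the preimage of $\mathbb P\setminus C$ at time 0. In that case (7) gives

$$|\Phi^\sigma|\lesssim\delta^{\min(|k|,l)/3}.\tag{9}$$

Call $(\vartheta,c,\tau)$ *$N$-critical* if (6) holds, $|c^\sigma-\sigma\tau|\le10b$, and over each $c^\sigma$ some orbit lies in $C$ at the $\sigma$-free times of $[-N,-1]$ and in $E$ at those of $[0,N]$.

**Lemma 4.** *For an $N$-critical triple, an admissible block with all $m_j\le N$ is regular at every parameter $\tau'$ with $|\tau'-\tau|\le\frac1{10}\min(r,\min_j d(\psi_j))$.*

*Proof.* If all $m_j=0$, then $|V|\ge r/2>4b$ at each step, and (A2) applies. Otherwise use induction on the length. Number the times so that $d(\psi_j)$ is smallest at $j=0$, with $|\psi-c^\sigma|=e^{-n}$. The block contains $[-n,n]$.

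The side blocks of $Q_n^\sigma$ are shorter and satisfy the hypotheses, so they are regular. Choose $\sigma$-free $k',l'$ with $n/2\le-k',l'\le n$. By criticality, $[k',l']$ is not regular at $(c^\sigma,\tau)$. If it were also not regular at $(\psi,\tau')$, then (9) would give $|\Phi^\sigma|\lesssim\delta^{n/6}$ at both points. But by (8) the two values differ by at least $e^{-n}/2$.

So $[k',l']$ is regular. The two remaining blocks are admissible: for $|j|\le2n$ this follows from $\sigma$-freeness and $e^{-n}\le\varrho_{2n}$, and for $|j|>2n$ from $m_j\le n$. They are regular by induction. ∎

**Lemma 5.** *Every $\vartheta$ satisfying (6) belongs to an $\infty$-critical triple. For any two such triples, $\tau-\tau'=(1+O(\eta))(\vartheta-\vartheta')$.*

*Proof.* By (8), the map $(c,\tau)\mapsto(\Phi^+(c^+,\tau),\Phi^-(c^-,\tau))$ has derivative within $O(r)$ of

$$\sin\vartheta\begin{pmatrix}-1&1\\1&1\end{pmatrix}.$$

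Start at $(0,\vartheta)$ with $-k=l=200$; these side blocks contain no windows. The inverse function theorem gives a zero at distance $O(b)$, and this zero is 200-critical.

Given an $N$-critical triple, Lemma 4 and (W) make the side blocks regular on $Q^\sigma_{N+1}$. Define $\Phi^\sigma$ using the extreme $\sigma$-free times of $[-N-1,N+1]$. Comparing with the $N$-critical orbits through (7) gives $|\Phi^\sigma|\lesssim\delta^{N/6}\ll\varrho_{N+1}$. So there is a zero at distance $O(\delta^{N/6})$. It is $(N+1)$-critical, the bound on $c^\sigma-\sigma\tau$ coming from (8). The limit of these triples is $\infty$-critical by compactness.

For two triples, let $\varrho$ be the largest of $|c^\pm-c'^\pm|$ and $|\tau-\tau'|$. It suffices to show that

$$c^\sigma-c'^\sigma=\sigma(\tau-\tau')+O(\eta\varrho).$$

For $\varrho>r/10$ this follows from $b\le\eta r$. Otherwise put $n=\log(1/\varrho)$, and choose $n/2\le-k,l\le n$ with $k,l$ $\sigma$-free for both triples. Both points lie in $Q_n^\sigma$, and (9) holds at both. Now (8) gives the claim. ∎

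The parameters obtained thus miss only $O(\eta)$ of the interval, and null sets of $\vartheta$ may be discarded. Fix one triple. Every admissible block is now regular. From here on, constants may depend on the map.

By (W) and the ergodic theorem, for almost every $\psi$ the non-free times have density at most $\eta$ in both directions. The images of $C$ from free times $k\to-\infty$ are nested, and by (D) they shrink to a point $u(\psi)$. The preimages of $E$ from free times $l\to+\infty$ shrink to a point $s(\psi)$. Both graphs are invariant.

Any $y\ne s(\psi)$ is outside $E$ at some free time, and hence in $C$ at all later free times. It therefore approaches $u$ exponentially. The exponent of $u$ is at most $\frac13\log\delta$.

As in [10], the graph consists of Lipschitz pieces. Let $\Omega_K$ consist of the $\psi$ such that, for all $i\ge1$, we have $d(\psi_{-i})\ge1/(Ki^2)$ and at most $K+2\eta i$ times in $[-i,-1]$ are not free. These sets cover almost every point.

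Take $\psi,\psi'\in\Omega_K$ at a small distance $e^{-n}$, and a time in $[-2n,-n]$ that is free for both. Blocks between free times of $\psi$ in $[-2n,-1]$ stay admissible along the segment from $\psi$ to $\psi'$. So the curve started from $\infty$ at the chosen time has slope $O_K(1)$ at time 0. Its ends are within $O_K(\delta^{n/3})$ of $u(\psi)$ and $u(\psi')$.

Hence $u$ is Lipschitz on $\Omega_K$, and the pointwise dimension is 1 at density points. An almost everywhere constant pointwise dimension equals the information dimension [16], so $D_1=1$. Each box of side $\varepsilon$ has measure $O(\varepsilon)$, which gives $1\le D_q\le D_1$ for $q>1$.

The support and the spectrum require sharper information near $c^\pm$. For each $\sigma$, call a time $l\ge100$ *good* if, in every interval of nonnegative integers containing it, at most 1% of the times are not $\sigma$-free. Call it *very good* if in every such interval at most 1% are not good. By (W) and the maximal inequality, the exceptions have upper density $O(\eta)$.

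Put $w_l=1/D_0^l$ on the critical orbit. A scale $w=\delta^i$ is *good* if, for both signs $\sigma$, the first time $n$ with $w_n\le w$ is very good. We have $w_n\asymp w$ and $n\le3i$, and each $n$ serves at most three values of $i$. So the good scales have lower density greater than $3/4$.

Let $w\to0$ through good scales, and put

$$N=\lceil\log^2w\rceil,\qquad \Gamma(z)=z^{-1}\max(z/w,\,w/z)^{1/4}.$$

Since $\Gamma\gtrsim w^{-1/4}$ for bounded $z$, it dominates all powers of $N$.

For $\psi=c^\sigma+x$ with $|x|\le N^{-3}$, let $y_k(x)$ start from a fixed point of $C$ at a $\sigma$-free time $k_0\in[-N/2,-N/4]$. Define

$$\Sigma^\sigma(x)=\sum_{k=0}^NT(\psi_k,y_k(x)).$$

**Lemma 6.** *The following hold for $w^3\le|x|\le N^{-3}$, uniformly in the starting point.*

- *(a) $\sum_{k=0}^ND_0^k\lesssim\Gamma(|x|)$, $\ |\Sigma'|\lesssim\Gamma(|x|)$ and $|\Sigma''|\lesssim\Gamma(|x|)^2$.*
- *(b) $|\Sigma'(x_*)|\gtrsim1/w$ at some point with $|x_*|\asymp w$.*
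- *(c) $|\Sigma(x)-\Sigma(w)|\lesssim1+\log(w/|x|)$ for $|x|\le w$.*

*Proof.* Write $\xi_k=dy_k/dx$. For a good time $l=O(\log(1/w))$, let $J_l=\{|x|\le N^{-3}:y_l(x)\notin C\}$. This is an interval, because $y_0$ has slope $\partial_\psi V+O(b)$, while the preimages of the ends of $C$ have slopes $O(\delta^{1/3})$. It contains 0, because up to time $l$ the orbit $y_k(0)$ is within $O(\delta^{N/12-2l})$ of the critical orbit.

On $J_l$, (7) gives $\xi_k=D_0^k(\partial_\psi V+O(b))$ for $0\le k\le l$. Since $l$ is good, $|\xi_k|\lesssim\delta^{(l-k)/3}|\xi_l|$. The arcs $y_k(J_l)$ thus have bounded total length, and bounded distortion gives $|\xi_l|\asymp D_0^l\asymp1/w_l$. As $y_l(0)$ is within $o(1)$ of $E$,

$$x\in J_l\ \Rightarrow\ |x|\lesssim w_l,\qquad x\notin J_l\ \Rightarrow\ |x|\gtrsim w_l.\tag{10}$$

(a) By (10) and $w_l\le\delta^{l/3}$, there are consecutive good times $l<l'$ with $x\in J_l\setminus J_{l'}$. The products $D_0^k$ decay geometrically backward from $l$ and forward from $l'$. Hence

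$$G:=\sum_{k=0}^ND_0^k\lesssim\delta^{-2(l'-l)}/|x|.$$

Let $j$ be the distance from $n$ to $[l,l']$. Since $n$ is very good, $l'-l\le2+j/99$. By (D) and (10), $\max(|x|/w,w/|x|)\gtrsim\delta^{-j/3}$. Therefore $G\lesssim\Gamma$.

Set $X_k=\sum_{i=k_0}^kD_i^k$ and $Z_k=\sum_{i=k_0}^kD_i^kX_i^2$. By the chain rule, the first two derivatives of $T(\psi_k,y_k)$ are $O(X_k)$ and $O(Z_k)$.

The relevant windows have length $O(\log N)$. By (W), on any stretch where the orbit lies in $C$ outside them,

$$D_i^k\le N^{O(1)}\delta^{(k-i)/3}.\tag{11}$$

The same bound holds for $1/D_i^k$ with $E$ in place of $C$. By (7) and (11), $X_0\lesssim1$ and $Z_0\le N^{O(1)}$.

For $i\ge0$ up to the first $\sigma$-free time outside $E$, we have $D_i^k\lesssim\delta^{i/3}D_0^k$. For later $i$, (11) applies. So for $k\ge0$,

$$X_k\lesssim D_0^k+N^{O(1)},\qquad Z_k\lesssim GD_0^k+N^{O(1)}(1+D_0^k).$$

Summing over $k$ proves (a).

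(b) Take $y_*$ from (A3) at the phase $c^\sigma+n\alpha$. By uniform continuity it is at distance $\gtrsim1$ from $C\cup E$. So $y_n(x_*)=y_*$ for some $|x_*|\asymp w$.

This orbit is in $E$ at the $\sigma$-free times in $[0,n)$, and in $C$ at those after $n$. By (11), $\xi_k=\xi_nD_0^k/D_0^n+O(N^{O(1)})$. Hence

$$\Sigma'(x_*)=\xi_n\sum_{k=0}^N\partial_yT(\psi_k,y_k)\frac{D_0^k}{D_0^n}+O(N^{O(1)}).$$

Put $B_n=B(1+D_n^{n+1})$. The term $k=n$ exceeds $9B_n$ in modulus. Both $n$ and $n+1$ are good, so by (A3) and (D) the other $\sigma$-free terms total at most $(1+O(\delta^{1/3}))B_n$. The remaining times have $|k-n|\ge99$, and they total $O(\delta^{30})B_n$. These last two constants are absolute. Since $|\xi_n|\asymp1/w$, (b) follows.

(c) By (10), there is a good time $l_1=n-O(1)$ with $[-w,w]\subset J_{l_1}$. There is also a good time $l_2=n+O(1+\log(w/|x|))$ at which both $y(x)$ and $y(w)$ lie in $C$. The distances between the two orbits have bounded sum before $l_1$, as shown above. After $l_2$ their sum is $O(1+wN^{O(1)})$, by (D) and (11). Each intermediate step contributes $O(1)$. ∎

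These curves approximate the attractor. By Lemma 4, $u(\psi_{k_0})\in C$ unless $d(\psi_j)<e^{-|j|/2}$ for some $j<-N$. The exceptional set has measure $O(e^{-N/2})=o(w^3)$.

In particular, $u(\psi_n)=y_n(x)+o(1)$ on almost the whole of $J_n$, where $y_n$ covers $\mathbb P\setminus C$ with slope $\asymp1/w$. So the support contains $\{\psi_\infty\}\times(\mathbb P\setminus C)$, for any limit point $\psi_\infty$ of $c^++n\alpha$. Because the times $n$ are good, the forward images of $C$ over $\psi_\infty$ shrink to zero length. The support is closed and invariant, so it contains a whole fibre, and hence the torus. Thus $D_0=2$.

It remains to study the roof $R(\psi)=T(\psi,u(\psi))$. We move its rapid variation back to the critical phases.

**Lemma 7.** *At a good scale,*

$$R=\tilde R+H(\cdot+\alpha)-H+R_0,\qquad \int|R_0|\le w^2,$$

*where $H$ vanishes outside a set of measure $O(N^{-2})$. The function $\tilde R$ is $C^2$ and equals $\Sigma^\sigma$ within $N^{-3}/2$ of $c^\sigma$. Where $d\ge w^3$, it satisfies $|\tilde R'|\lesssim\Gamma(d)$ and $|\tilde R''|\lesssim\Gamma(d)^2$.*

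*Proof.* Let $\chi$ be a smooth cutoff, equal to 1 for $d\le N^{-3}/2$ and to 0 for $d\ge N^{-3}$. Put $\chi_N=\sum_{k=0}^N\chi(\psi_{-k})$. By (6) the terms have disjoint supports.

By telescoping, $\chi_NR$ differs from $\chi\sum_{k=0}^NR(\psi_k)$ by a coboundary whose transfer function $H$ is supported in $\operatorname{supp}\chi_N$. Replace this last sum by $\Sigma^\sigma$. Outside a set of measure $O(w^3)$, the error is $O(\delta^{N/12}\Gamma)$, by (7) and Lemma 6(a). On that set it is $O(N)$.

On the support of $1-\chi_N$, we have $d(\psi_j)\ge N^{-3}/2$ for $-N\le j\le0$. Cover this support by arcs of length $N^{-3}/4$. On each arc choose one of its points in the support, and a time in $[-N/2,-N/4]$ outside that point's windows with $-N\le j\le0$. Start from $\infty$ at that time.

Then (11) holds on the arc, so $T(\psi,y_0)$ has $C^2$ norm $N^{O(1)}$. It differs from $R$ by at most $N^{O(1)}\delta^{N/12}$ outside the exceptional set above. Glue these functions by a partition of unity, multiply by $1-\chi_N$, and add $\chi\Sigma^\sigma$ near each $c^\sigma$. This is $\tilde R$. ∎

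We now show that *the spectrum has no lines*. The flow is ergodic, so a line would give $\nu\ne0$ and a measurable $g$ with

$$|g|=1,\qquad g(\psi+\alpha)=e^{i\nu R(\psi)}g(\psi).$$

For $A$ a large power of 2, put $h=\lfloor1/(A^2w)\rfloor$. We need scales at which

$$d(c^++j\alpha)\ge Aw\qquad(0<|j|\le2h).\tag{12}$$

The distance to $c^+$ obeys this because $\|j\alpha\|\gtrsim1/|j|$. At each scale, the distance to $c^-$ violates it for a set of $\vartheta$ of measure $O(1/A)$. By Fatou's lemma and Borel–Cantelli, for almost every $\vartheta$ and all large $A$, the violating scales have lower density less than $1/2$. We keep only these $\vartheta$. Then (12) holds at infinitely many good scales.

Fix a large $K$, and then a much larger $A$. Suppose $x_*>0$; the other case is symmetric. Let $J=c^++[x_*,x_*+w/K]$, and define

$$\Box F(\psi)=F(\psi+Kw+w/K)-F(\psi+Kw)-F(\psi+w/K)+F(\psi).$$

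By Lemma 6, $|\tilde R'|\asymp1/w$ within $2w/K$ of $c^++x_*$. After the shift by $Kw$, we have $|\tilde R'|\lesssim K^{-3/4}/w$. Hence $|\Box\tilde R|\asymp1/K$ on $J$.

For $0<|k|\le h$, the shifted points $\psi_k$ are $Aw$-separated and at distance at least $Aw/2$ from $c^\pm$. So

$$\sum_{0<|k|\le h}|\Box\tilde R(\psi_k)|\lesssim w^2\sum_{j\ge1}\Gamma(jAw)^2\lesssim A^{-3/2}.$$

Consequently, for $\psi\in J$ and $-h\le k_1<0<k_2\le h$,

$$\Big|\sum_{k_1\le k<k_2}\Box\tilde R(\psi_k)\Big|\asymp\frac1K.\tag{13}$$

Write $ge^{-i\nu H}=e^{i\Theta}$. Translation is continuous in $L^1$, and $H$ has small support, so $e^{i\Box\Theta}\to1$ in $L^1$. The arcs $J+k\alpha$, $|k|\le h$, are disjoint, and $h|J|$ stays bounded below as $w\to0$. Hence there are $k_1,k_2$ such that $e^{i\Box\Theta}$ tends to 1 in the mean on both $J+k_1\alpha$ and $J+k_2\alpha$.

The contribution of $R_0$ is negligible, since $\int|R_0|=o(|J|)$. The equation for $g$ then forces $\nu$ times the sum in (13) to approach $2\pi\mathbb Z$ on most of $J$. For $K\gg|\nu|$ this contradicts (13).

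Finally, *the spectrum is singular*. We use the weak-limit method of [17], with the exponential-tail criterion of [18]. Let $q\asymp1/w$ be a Fibonacci number, and let $S_q$ denote the sum over $q$ rotations. By Lemma 7, $S_qR-S_q\tilde R\to0$ in measure.

Write $\tilde R=R_1+R_2$, where $R_1$ is obtained by linear interpolation on the two arcs $d\le w$. An orbit of length $q$ visits these arcs $O(1)$ times, and it enters $d<z$ with probability $O(qz)$. By Lemma 6(c), $S_qR_2$ therefore has uniform exponential tails outside a set of measure $O(w^2)$.

The same lemma bounds the interpolated slopes by $O(q)$. We claim that the Fourier coefficients satisfy

$$|\hat R_1(k)|\lesssim q^{1/2}|k|^{-3/2}.$$

For $|k|\le1/w$, integrate by parts once on $d\le1/|k|$ and twice elsewhere, using Lemma 7. For larger $|k|$, use that $R_1'$ has variation $O(q)$.

The operator $S_q$ multiplies the $k$-th coefficient by $O(\min(1,|k|/q)/\|k\alpha\|)$. Let $p\ge2$, with conjugate exponent $p'$. On a dyadic block $|k|\asymp K$, the points $k\alpha$ are $\gtrsim1/K$ apart from each other and from 0. So the $\ell^{p'}$ norm of $1/\|k\alpha\|$ on the block is $O(pK)$. The Hausdorff–Young inequality gives, with $t_q=q\hat R_1(0)$,

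$$\|S_qR_1-t_q\|_{L^p}\lesssim p\sum_{K\ \mathrm{dyadic}}\min(K/q,\,q/K)^{1/2}\lesssim p .$$

This bounds an exponential moment. Along a subsequence, $\Delta_q=S_qR-t_q$ therefore converges in law to a distribution $\Pi$ with exponential tails.

Since $q\alpha\to0$ modulo $2\pi$,

$$\Delta_q(\psi+\alpha)-\Delta_q(\psi)=R(\psi+q\alpha)-R(\psi)\to0$$

in measure. Any limiting joint law of $(\psi,\Delta_q)$ is thus invariant under rotation of $\psi$, and so is a product.

Flowing for the time $S_qR(\psi)$ returns a point of the attractor to within $o(1)$ of itself, in probability, because $u(\cdot+q\alpha)\to u$ in measure. Testing on continuous observables, we conclude that the Koopman operators satisfy

$$U_{t_q}\longrightarrow\int U_{-t}\,d\Pi(t)\quad\text{weakly}.$$

As $t_q\to\infty$, the left side tends to zero on the absolutely continuous subspace, by the Riemann–Lebesgue lemma. In the spectral representation, the right side is multiplication by the Fourier transform of $\Pi$. This transform is real analytic and equals 1 at zero, so its zeros are discrete. The absolutely continuous subspace is therefore trivial. This completes the proofs of the Proposition and the Theorem. ∎

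Thus a constant torque sustains strange nonchaotic self-oscillations for a set of parameters of positive measure, with or without the inertia of the third disk. The golden ratio was used only through its bounded continued fraction and the inequality $\hat W(\rho)\ne0$. The limiting $\hat W$ is entire, so the Theorem holds for every badly approximable ratio outside a discrete set. For these attractors the correlation dimension is exactly 1, whereas [11] quotes $D_2<1$ as the expected value.

The parameters covered have strong damping, small $\lambda_2$, and small but nonzero $\gamma/\beta$. The values $\lambda_3=\beta=\gamma=1$ plotted in [11] are outside the proof, as are systems without the rolling constraint. Within this regime the reaction of the third disk is essential. Each of its falls from the upright position shifts the timing of all later revolutions, and these shifts remove every line from the spectrum.

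---

[1] A. A. Andronov, A. A. Vitt and S. E. Khaikin, *Theory of Oscillators* (Pergamon, 1966).

[2] C. Grebogi, E. Ott, S. Pelikan and J. A. Yorke, Physica D **13**, 261 (1984).

[3] U. Feudel, S. Kuznetsov and A. Pikovsky, *Strange Nonchaotic Attractors* (World Scientific, 2006).

[4] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[5] L.-S. Young, Ergodic Theory Dynam. Systems **17**, 483 (1997).

[6] K. Bjerklöv, Ergodic Theory Dynam. Systems **25**, 1015 (2005).

[7] G. Keller, Fund. Math. **151**, 139 (1996).

[8] T. Jäger, Commun. Math. Phys. **289**, 253 (2009), arXiv:0709.0269; Ergodic Theory Dynam. Systems **33**, 1477 (2013), arXiv:1102.4443.

[9] G. Fuhrmann, J. Differential Equations **261**, 2109 (2016), arXiv:1512.08763.

[10] G. Fuhrmann, M. Gröger and T. Jäger, Ergodic Theory Dynam. Systems **38**, 2989 (2018), arXiv:1412.6054.

[11] A. Yu. Jalnine and S. P. Kuznetsov, *Strange nonchaotic self-oscillator*, arXiv:1607.04000 (2016).

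[12] A. Yu. Jalnine and S. P. Kuznetsov, Regul. Chaotic Dyn. **22**, 210 (2017).

[13] B. Fayad, *Continuous spectrum on laminations over Aubry–Mather sets*, arXiv:math/0404168 (2004).

[14] M. Benedicks and L. Carleson, Ann. of Math. **133**, 73 (1991).

[15] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[16] L.-S. Young, Ergodic Theory Dynam. Systems **2**, 109 (1982).

[17] K. Frączek and M. Lemańczyk, Ergodic Theory Dynam. Systems **24**, 1083 (2004).

[18] J. Chaika, K. Frączek, A. Kanigowski and C. Ulcigrai, Commun. Math. Phys. **381**, 1369 (2021).
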